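\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{{\mathbb C^n}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\hol}{\mathcal O}
\newcommand{\La}{\mathcal L}
\newcommand{\Ha}{\mathcal H^2}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

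\begin{document}

\begin{abstract}
The Laplace transform is known to map the Hardy space of a convex domain onto a weighted Bergman space of entire functions for planar domains (Lutsenko--Yulmukhametov), strongly convex domains (Lindholm), and certain Reinhardt domains in $\C^2$ (Chatterjee). We prove this, with the same Monge--Amp\`ere weight, for every quasisymmetric convex domain in $\Cn$. This class contains all smooth convex domains of finite real line type, all egg domains, and Chatterjee's domains with the continuity hypothesis on the curvatures removed. The result holds for both the boundary Monge--Amp\`ere measure and surface area. We also show that no such theorem holds for all smooth convex domains. For every $n\ge2$, there is a smooth, strictly convex, strongly pseudoconvex domain for which the range of the Laplace transform is not a weighted Bergman space for any measure.
\end{abstract}

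\title{The Laplace transform on Hardy spaces of weakly convex domains in $\Cn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace transform, Paley--Wiener theorems, Hardy spaces, convex domains.}
\subjclass[2020]{32A35, 32A36, 44A10, 32W20.}
\maketitle

\section{Introduction}

A theorem of Paley--Wiener type describes the functionals $T$ on a function space through the entire functions
\[
\widehat T(z)=T(e^{\la z,\cdot\ra}),\qquad \la z,\zeta\ra=z_1\zeta_1+\dots+z_n\zeta_n .
\]
For a Hilbert space, one hopes to recover $\|T\|$, up to constants, as a weighted $L^2$-norm of $\widehat T$. We study when this is possible for Hardy spaces of convex domains.

\subsection{Laplace transforms of Hardy functions}
Let $\Om\subset\Cn$ be a bounded convex domain containing $0$, with Minkowski functional $m$ and support function $H(z)=\sup_{\zeta\in\Om}\re\la z,\zeta\ra$. Throughout, $\mu$ is either the surface area measure $\sigma_\Om$ on $b\Om$ or the boundary Monge--Amp\`ere measure $\mu_\Om$ of $m$. The latter equals $d^cm\wedge(dd^cm)^{n-1}$ where $b\Om$ is smooth. The Hardy space $\Ha(\Om,\mu)$ is the closure in $L^2(\mu)$ of $\hol(\Om)\cap\mathcal C(\Ob)$, and its Laplace transform is the conjugate-linear map
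\[
\La f(z)=\int_{b\Om}\overline{f(\zeta)}\,e^{\la z,\zeta\ra}\,d\mu(\zeta).
\]
For a positive Borel measure $\nu$, put $A^2(\Cn,\nu)=\hol(\Cn)\cap L^2(\nu)$. The expected range of $\La$ is $A^2(\Cn,\omega_\mu)$, where
\[
\omega_\mu=\|e^{\la z,\cdot\ra}\|_{L^2(\mu)}^{-2}\,(dd^cH)^n .
\]
This weight comes from the work of Lutsenko and Yulmukhametov \cite{LY} on planar convex domains. Lindholm \cite{Li} treated strongly convex domains in $\Cn$, with a weight that gives an equivalent norm. In both cases $\mu_\Om$ and $\sigma_\Om$ are comparable. For weakly convex domains in higher dimensions, the best result known to us is the following \cite[Theorem 1.3]{Ch}.

\begin{theorem}[Chatterjee]\label{th:Ch}
Let $\Om\subset\C^2$ be a bounded convex Reinhardt domain whose boundary is $\mathcal C^2$ and strongly convex off the axes. Put $\kappa_\Om=\kappa_3/(\kappa_1\kappa_2)$, where $\kappa_1,\kappa_2$ are the principal curvatures in the two rotation directions and $\kappa_3$ is the third one. If $\kappa_\Om$ is uniformly continuous and bounded away from zero, then $\La:\Ha(\Om,\mu_\Om)\to A^2(\C^2,\omega_{\mu_\Om})$ is a normed space isomorphism.
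\end{theorem}

Chatterjee also shows that the conclusion fails for $\{|\zeta_1|+|\zeta_2|<1\}$, and leaves open the

\begin{question}
Can the range of $\La$ on weakly convex domains in $\Cn$ be described as a weighted Bergman space? Is there a $\mathcal C^2$-smooth convex domain for which it differs from $A^2(\Cn,\omega_\mu)$?
\end{question}

Let $\Pi_a$ denote the real affine tangent hyperplane at $a\in b\Om$. We call $\Om$ \emph{quasisymmetric} if it is strictly convex, has $\mathcal C^1$ boundary, and there is a $C>0$ such that
\begin{equation}\label{eq:QS}
\dist(b,\Pi_a)\le C\dist(a,\Pi_b),\qquad a,b\in b\Om .
\end{equation}
The name is taken from Benoist \cite{Ben}, who used a condition of this kind to characterize Gromov hyperbolic Hilbert geometries.

\begin{theorem}\label{th:main}
Let $\Om\subset\Cn$, $n\ge1$, be quasisymmetric, and let $\mu\in\{\mu_\Om,\sigma_\Om\}$. Then $\La$ is a normed space isomorphism from $\Ha(\Om,\mu)$ onto $A^2(\Cn,\omega_\mu)$.
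\end{theorem}

We say that $\Om$ has \emph{finite real line type} if $b\Om$ is $\mathcal C^\infty$ and no real line has infinite order of contact with it.

\begin{corollary}\label{co:ex}
The conclusion of Theorem~\ref{th:main} holds for
\begin{enumerate}[$(i)$]
\item all bounded convex domains of finite real line type, in particular all those with real-analytic boundary;
\item the egg domains $\{\sum c_j|\zeta_j|^{p_j}<1\}\subset\Cn$, where $c_j>0$ and $1<p_j<\infty$;
\item the Reinhardt domains of Theorem~\ref{th:Ch}, assuming of $\kappa_\Om$ only that it is bounded above and away from zero.
\end{enumerate}
\end{corollary}

Part $(iii)$ contains Theorem~\ref{th:Ch}. Theorem~\ref{th:main} also contains Lindholm's theorem, since on a $\mathcal C^2$ strongly convex domain both sides of \eqref{eq:QS} are comparable to $|a-b|^2$.

\subsection{Negative results}
One might expect $(i)$ to extend to all smooth convex domains, or at least to those of finite D'Angelo type. This is false, even if the weight may be chosen freely. Call a nondecreasing function $g:(0,\infty)\to(0,\infty)$ \emph{flat} if $g(t)=O(t^k)$ as $t\to0$ for every $k$.

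\begin{theorem}\label{th:neg}
Let $n\ge2$ and let $g$ be flat. There is a bounded convex domain $\Om\subset\Cn$ with $\mathcal C^\infty$ strongly pseudoconvex boundary, strongly convex except at one point, which satisfies
\begin{equation}\label{eq:g}
\dist(b,\Pi_a)\ge c\,g(|a-b|),\qquad a\ne b\in b\Om,
\end{equation}
for some $c>0$ and has the following properties for both choices of $\mu$.
\begin{enumerate}[$(i)$]
\item There is no positive Borel measure $\nu$ on $\Cn$ for which $\|\La f\|_{L^2(\nu)}$ is an equivalent norm on $\Ha(\Om,\mu)$.
\item The sets $\La(\Ha(\Om,\mu))$ and $A^2(\Cn,\omega_\mu)$ are different.
\end{enumerate}
\end{theorem}

The two theorems determine exactly which moduli of convexity guarantee a Paley--Wiener theorem on smooth domains.

\begin{corollary}\label{co:sharp}
Let $n\geq 2$ and let $g$ be positive and nondecreasing. The conclusion of Theorem~\ref{th:main} holds for every $\mathcal C^\infty$ bounded convex domain in $\Cn$ satisfying \eqref{eq:g} if and only if $g$ is not flat.
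\end{corollary}

The lower bound on $\kappa_\Om$ in Corollary~\ref{co:ex} cannot be dropped either.

\begin{proposition}\label{pr:kappa}
Let $\Om\subset\C^2$ be a $\mathcal C^1$ bounded convex Reinhardt domain that is $\mathcal C^2$ and strongly convex off the axes. If $\kappa_\Om\to0$ at one of the axes, then $(i)$ of Theorem~\ref{th:neg} holds for $\mu=\mu_\Om$.
\end{proposition}

We do not characterize the individual domains for which $\La$ is an isomorphism. Quasisymmetry is not necessary, as the planar theory already shows.

\subsection{Remarks on the method}
The proofs in \cite{Li,Ch} rest on the $L^2$-boundedness of the Leray transform. A related operator is used in \cite{Ch2} for Bergman spaces of strongly convex domains. This route cannot give Theorem~\ref{th:main}, because the Leray transform is unbounded on some real-analytic convex domains \cite{LS}. We use instead a square function estimate to replace $\Ha(\Om,\mu)$ by a Bergman space with a rapidly decaying weight. There we invert the Laplace transform by averaging a formula of Berndtsson--Andersson \cite{BA} over a family of contours; see \cite{Be} for earlier work on Laplace transforms along these lines. The averaged kernel is locally a Fourier kernel with a smooth amplitude, and Plancherel's theorem supplies the necessary cancellation.

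\subsection{Organization of the paper}
Section~\ref{s:prelim} discusses the domains and the measures, and Section~\ref{s:tools} develops the local geometry. The duality for weighted Bergman spaces is proved in Section~\ref{s:dual}. Section~\ref{s:comp} compares the norms defined by $\mu$ and $(dd^cH)^n$ with weighted volume norms. The positive results are proved in Section~\ref{s:main} and the negative ones in Section~\ref{s:neg}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
\begin{enumerate}[(1)]
\item $z\cdot\zeta=\re\la z,\zeta\ra$. Polar bodies are taken with respect to this pairing.
\item $\delta=1-m$ and $r=1+H$. Note that $\delta(\zeta)=\min_{H(\eta)=1}(1-\eta\cdot\zeta)$.
\item $\B$ is the Euclidean unit ball, $dV$ is Lebesgue measure, and $|E|$ is the volume of $E$.
\item $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$, and $f_t(\zeta)=f(e^{-t}\zeta)$.
\item $\hol(\Ob)$ is the space of functions holomorphic near $\Ob$. It is dense in $\Ha(\Om,\mu)$, and the exponentials span a uniformly dense subspace of it.
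\item $Af=\sum_k\zeta_k\,\partial f/\partial\zeta_k+(n+1)f$. This operator is bijective on $\hol(\Ob)$ and on $\hol(\Cn)$, with $A^{-1}f(\zeta)=\int_0^1f(t\zeta)t^n\,dt$.
\item The constants in $\lesssim$ and $\approx$ depend only on $\Om$ and on fixed weights and exponents. For symmetric convex bodies, $E\approx E'$ means $C^{-1}E\subset E'\subset CE$.
\end{enumerate}
Until the end of Section~\ref{ss:main}, $\Om$ is quasisymmetric.

\subsection{Quasisymmetric domains}
The functions $m$ and $H$ are $\mathcal C^1$ away from $0$. Put $\eta(a)=2\partial m(a)$ for $a\in b\Om$ and $a_z=2\partial H(z)$ for $z\ne0$. These maps restrict to mutually inverse homeomorphisms between $b\Om$ and $\{H=1\}$, and $z\cdot a_z=H(z)$. Let
\[
d(a,b)=1-\eta(a)\cdot b\approx\dist(b,\Pi_a).
\]
By \eqref{eq:QS}, there is a $Q\ge1$ with $d(a,b)\le Q\,d(b,a)$. For a $\mathcal C^1$ convex function $\rho$, write $D_\rho(p,q)=\rho(q)-\rho(p)-d\rho(p)(q-p)$. The next lemma is familiar from \cite{Ben,FM}.

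\begin{lemma}\label{le:QS}
Let $D=D_\rho$, where $\rho=m^2/2$ or $\rho=H^2/2$.
\begin{enumerate}[$(a)$]
\item $t^{1+1/Q}D(p,p+v)\le D(p,p+tv)\le t^{1+Q}D(p,p+v)$ for $t\ge1$.
\item $D(p,p-v)\approx D(p,p+v)$.
\item $d(a,c)\lesssim d(a,b)+d(b,c)$ for $a,b,c\in b\Om$.
\item $b\Om$ is of class $\mathcal C^{1,1/Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s,t\ge0$,
\[
D_{m^2/2}(sa,tb)=\tfrac12(s-t)^2+st\,d(a,b)=D_{H^2/2}(t\eta(b),s\eta(a)).
\]
Hence $D(p,q)\le QD(q,p)$ in both cases. If $g(t)=D(p,p+tv)$, then $D(p+tv,p)=tg'-g$. Thus $1+1/Q\le tg'/g\le1+Q$, which gives $(a)$. Both sides of $(b)$ are now comparable to $D(p-v,p+v)$.

The function $h(v)=D(p,p+v)$ is convex and nonnegative, so
\[
D(p+v,p+v')\le h(v')+h(2v-v')\le h(v')+\tfrac12h(4v)+\tfrac12h(-2v')\lesssim h(v)+h(v').
\]
This gives $(c)$. Finally, $(a)$ gives $h(v)\lesssim|v|^{1+1/Q}$ for bounded $p$ and $v$. By convexity $|dh(v)|\lesssim|v|^{1/Q}$, which is $(d)$.
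\end{proof}

\subsection{The boundary measures}
We use the continuity of the Monge--Amp\`ere operator under locally uniform limits, the comparison principle, and the Chern--Levine--Nirenberg inequality; see \cite{BT}. After a complex linear change of variables, the last says that if $P$ is a balanced convex body and $h$ is plurisubharmonic on $x+P$, then
\begin{equation}\label{eq:CLN}
(dd^ch)^n(x+\tfrac12P)\le C_n\sup_{x+P}|h|^n .
\end{equation}
By homogeneity, $(dd^cm)^n$ does not charge $b\Om$. Hence Demailly's measure $\mu_\Om$ \cite{De} is the restriction of $(dd^c\max\{m,1\})^n$ to $b\Om$.

\begin{lemma}\label{le:mu}
Let $f\in\hol(\Ob)$.
\begin{enumerate}[$(a)$]
\item There is a measure $\mu'\approx\mu$, independent of $f$, such that $\|f_t\|_{\mu'}^2\le e^{nt}\|f\|^2_{\mu'}$ for $t\ge0$.
\item $|f(\zeta)|\lesssim\delta(\zeta)^{-n}\int|f|\,d\mu_\Om$ for $\zeta\in\Om$.
\end{enumerate}
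\end{lemma}

\begin{proof}
$(a)$ By the Lelong--Jensen formula \cite{De}, the integral of $|f|^2$ against Demailly's measure on $\{m=e^{-t}\}$ decreases with $t$. This integral equals $e^{-nt}\|f_t\|^2_{\mu_\Om}$, so we may take $\mu'=\mu$ if $\mu=\mu_\Om$. If $\mu=\sigma_\Om$, let $\mu'$ be harmonic measure at $0$. It is comparable to $\sigma_\Om$ on $\mathcal C^{1,\alpha}$ domains \cite{Wi}, and $\|f_t\|_{\mu'}\le\|f\|_{\mu'}$ by subharmonicity.

$(b)$ For smooth convex domains, Leray's formula reads
\[
f(\zeta)=c_n\int_{b\Om}f(b)\la\eta(b),b-\zeta\ra^{-n}\,d\mu_\Om(b),
\]
and $\re\la\eta(b),b-\zeta\ra\ge\delta(\zeta)$. In general, approximate $\Om$ by smooth convex domains $\Om_k$. The measures $(dd^c\max\{m_{\Om_k},1\})^n$ converge weakly and $b\Om_k\to b\Om$. Therefore $\limsup\int|f|\,d\mu_{\Om_k}\le\int|f|\,d\mu_\Om$.
\end{proof}

\section{Some technical tools}\label{s:tools}

\subsection{A family of norms}
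Fix any $a_0\in b\Om$. For $z\in\Cn$, put
\[
p_z=\frac{H(z)}{r(z)}\,a_z,\qquad L_z(\zeta)=r(z)-z\cdot\zeta .
\]
The map $z\mapsto p_z$ is a homeomorphism of $\Cn$ onto $\Om$, and $\delta(p_z)=1/r(z)$. On $\Ob$ we have $1=L_z(a_z)\le L_z\lesssim r(z)$. Also $L_z(p_z)\le2$ and $L_z(0)=r(z)$. Define
\[
\Delta(z,w)=\max_{\Ob}\max\Big\{\frac{L_z}{L_w},\frac{L_w}{L_z}\Big\},\qquad
\|v\|_z=\max_{\zeta\in\Ob}\frac{|v\cdot(\zeta-p_z)|}{L_z(\zeta)} .
\]
Note that $\log\Delta$ is a metric. Let $U_z=\{v:\|v\|_z\le1\}$, and let $E_z$ be its polar. The largest balanced subsets of these bodies are
\[
P_z=\bigcap_{\theta\in\R}e^{i\theta}E_z,\qquad P_z^*=\bigcap_{\theta\in\R}e^{i\theta}U_z .
\]
The sets $E_z$ and $P_z$ play the roles of the caps of \cite{BNW} and the polydiscs of \cite{Mc}.

\begin{lemma}\label{le:norms}
The following hold for $z,w,v\in\Cn$.
\begin{enumerate}[$(a)$]
\item $|v|/r(z)\lesssim\|v\|_z\lesssim|v|$ and $\|z\|_z\le1$. For $\zeta\in\Ob$, $\zeta-p_z\in L_z(\zeta)E_z$.
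\item $\|v\|_w\le3\Delta(z,w)\|v\|_z$ and $\Delta(z,w)\lesssim1+|z-w|$.
\item If $w\in z+\frac14U_z$, then $\Delta(z,w)\le2$ and $0\le H(w)-w\cdot p_z\le3$.
\item $\Delta(z,w)\lesssim L_z(p_w)^2\,r(w)/r(z)$.
\item There is a $c_0>0$ such that each $\zeta\in p_z+c_0E_z$ satisfies $\frac12\le\delta(\zeta)/\delta(p_z)\le\frac32$ and equals $p_w$ for some $w$ with $\Delta(z,w)\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ follows from the definitions and $z\cdot(\zeta-p_z)=L_z(p_z)-L_z(\zeta)$. For $(b)$, use $|L_z-L_w|\lesssim|z-w|$ and
\[
|v\cdot(\zeta-p_w)|\le\|v\|_z\big(L_z(\zeta)+L_z(p_w)\big)\le\|v\|_z\,\Delta(z,w)\,(L_w(\zeta)+2).
\]
In $(c)$, we have $L_w(\zeta)-L_z(\zeta)=c-(w-z)\cdot(\zeta-p_z)$ for a constant $c$. Thus $\frac34L_z+c\le L_w\le\frac54L_z+c$ on $\Ob$. Taking minima gives $|c|\le\frac14$. Hence $|L_w-L_z|\le\frac12L_z$, and both claims follow.

For $b\in b\Om$ and $0\le t\le1$, the boundedness of $d$ gives
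\[
L_z(tb)=1+H(z)\big(1-t+t\,d(a_z,b)\big)\approx1+r(z)\big(1-t+d(a_z,b)\big).
\]
In particular $L_z(p_w)\approx1+r(z)/r(w)+r(z)d(a_z,a_w)$. By Lemma~\ref{le:QS}$(c)$ and \eqref{eq:QS},
\begin{equation}\label{eq:engulf}
L_z(\zeta)\lesssim L_z(p_w)L_w(\zeta)\quad(\zeta\in\Ob),\qquad r(w)L_z(p_w)\approx r(z)L_w(p_z).
\end{equation}
So $\Delta(z,w)\lesssim L_z(p_w)L_w(p_z)$, and $(d)$ follows.

Now let $H(\eta)=1$, and let $t\to\infty$ in $L_{t\eta}(\zeta)\lesssim L_{t\eta}(p_z)L_z(\zeta)$. We get $0\le1-\eta\cdot\zeta\lesssim(1-\eta\cdot p_z)L_z(\zeta)$, and so $\|\eta\|_z\lesssim1-\eta\cdot p_z$. For small $c_0$, every $u\in c_0E_z$ therefore satisfies $|\eta\cdot u|\le\frac12(1-\eta\cdot p_z)$. This gives the first claim of $(e)$. The second follows from $(d)$, since $L_z(p_z+u)\le2+c_0$.
\end{proof}

A positive continuous function $W$ on $\Cn$ is \emph{temperate} if $W(w)\lesssim\Delta(z,w)^kW(z)$ for some $k$. Examples are $r$, the volumes of $U_z,E_z,P_z,P_z^*$, and products of their real powers. We transfer $W$ to $\Om$ by $\widetilde W(p_z)=W(z)$. If $W_0$ is temperate and $W=r^{-2s}W_0$ with $s$ large enough, then parts $(d)$ and $(b)$ of the lemma give
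\begin{equation}\label{eq:key}
W(w)e^{-L_z(p_w)}\lesssim\Delta(z,w)^{-4n-1}W(z),\qquad W\lesssim r^{-4n-2}.
\end{equation}

We need the usual partition of unity for a slowly varying metric; cf.\ \cite[\S1.4]{Ho}. Choose a maximal family of points $z_j$ for which the sets $z_j+\frac1{104}U_{z_j}$ are disjoint, and abbreviate the subscript $z_j$ to $j$. By Lemma~\ref{le:norms}$(b)$ and $(c)$, the sets $z_j+\frac18U_j$ cover $\Cn$.

If $\Delta(z_j,w)\le R$, then $\|z_j-w\|_w\le 3R+1$. So $z_j+\frac1{104}U_j$ lies in $w+5RU_w$, and its volume is $\gtrsim R^{-2n}|U_w|$. There are thus $O(R^{4n})$ such indices, and
\begin{equation}\label{eq:sum}
\sum_j\Delta(z_j,w)^{-4n-1}\lesssim1,\qquad w\in\Cn .
\end{equation}
In particular, the sets $B_j=z_j+\frac14U_j$ have bounded overlap. Dividing bump functions by their sum, we obtain smooth $\chi_j\ge0$, supported in $B_j$, with $\sum\chi_j=1$. The derivatives of $\chi_j$ of each order, measured in $\|\cdot\|_j$, are bounded uniformly in $j$.

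\subsection{A local Plancherel inequality}
By John's theorem, $E_z$ is comparable to an ellipsoid. Normalize the Hermitian part of its quadratic form to the identity, and diagonalize the remaining part by a unitary map (Takagi factorization). This gives $G\in GL_n(\C)$ and $\lambda_k\ge1$ such that, in the \emph{normal coordinates} $x+iy=Gu$ and $\xi+i\tau=(G^T)^{-1}v$,
\[
E_z\approx\{u:|x_k|\le1,\ |y_k|\le\lambda_k\},\qquad U_z\approx\{v:|\xi_k|\le1,\ |\tau_k|\le1/\lambda_k\}.
\]
These coordinates preserve $\la v,u\ra$. In them, $P_z^*$ is comparable to the polydisc with radii $1/\lambda_k$. Hence the temperate function $M(z)=|U_z|/|P_z^*|\ge1$ satisfies
\begin{equation}\label{eq:M}
M(z)\approx\lambda_1\cdots\lambda_n\approx\frac1{|E_z||P_z^*|}.
\end{equation}

\begin{lemma}\label{le:Pl}
Let $R\ge1$ and $g\in L^2(RE_z)$. Suppose that $\beta(u,v)$ and its $v$-derivatives of order at most $n+1$, measured in $\|\cdot\|_z$, are bounded by $1$ on $RE_z\times\frac14U_z$. Then
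\[
\int_{\frac14U_z}\Big|\int g(u)\beta(u,v)e^{\pm i\im\la v,u\ra}\,dV(u)\Big|^2dV(v)\lesssim\frac{R^n}{M(z)}\int|g|^2\,dV .
\]
\end{lemma}

\begin{proof}
Both sides change by the same factor on passing to normal coordinates. There $\im\la v,u\ra=\sum(\xi_ky_k+\tau_kx_k)$. Suppose first that $\beta=1$. Plancherel's theorem from $y$ to $\xi$ and the Cauchy--Schwarz inequality in $x$ bound the $\xi$-integral by $CR^n\int|g|^2$. Integration in $\tau$ contributes the factor $(\lambda_1\cdots\lambda_n)^{-1}$.

In general, replace $\beta(u,v)$ by $\beta(u,v')$ and take the supremum over $v'\in\frac14U_z$. Sobolev's inequality bounds the squared supremum by the mean over $v'$ of the squared $v'$-derivatives of order at most $n+1$. Now apply the first case to the functions $g(u)\partial_{v'}^\alpha\beta(u,v')$.
\end{proof}

\subsection{An inversion formula}
The following is a special case of the formulas in \cite{BA}.

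\begin{lemma}\label{le:BA}
Let $\gamma:\Cn\to\Om$ be smooth, with $|d\gamma|\lesssim1$ and $L_z(\gamma(z))\lesssim1$. If $F$ is entire and $|F|\lesssim e^Hr^{-2n-1}$, then
\[
F(w)=\pi^{-n}\int_\Cn F(z)\,e^{\la w-z,\gamma(z)\ra}\det\Big(\frac{\partial\gamma}{\partial\bar z}\Big)\,dV(z),\qquad w\in\Cn .
\]
\end{lemma}

\begin{proof}
After translating $F$ and $\gamma$, we may take $w=0$. Put $\alpha=|z|^{-2}\sum\bar z_k\,dz_k$ and $q=\sum\gamma_k\,dz_k$. Away from $0$,
\[
\bar\partial\Big(e^{-\la z,\gamma\ra}\sum_{k=0}^{n-1}\frac1{k!}\,\alpha\wedge(\bar\partial\alpha)^{n-1-k}\wedge(\bar\partial q)^k\Big)=-\frac1{n!}\,e^{-\la z,\gamma\ra}(\bar\partial q)^n .
\]
Indeed, contracting the zero form $\alpha\wedge(\bar\partial\alpha)^{n-1-k}\wedge(\bar\partial q)^{k+1}$ with $\sum z_l\,\partial/\partial z_l$ shows that the sum telescopes, and $(\bar\partial\alpha)^n=0$. Multiply by $F$ and apply Stokes' theorem on $\{\eps<|z|<1/\eps\}$. The integral over the outer sphere tends to $0$. On the inner sphere only the term $k=0$ survives, and it gives $(2\pi i)^nF(0)$. Finally, $(\bar\partial q)^n=n!(2i)^n\det(\partial\gamma/\partial\bar z)\,dV$.
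\end{proof}

\section{A duality between weighted Bergman spaces}\label{s:dual}

For temperate $Y$, let $\F(Y)=A^2(\Cn,e^{-2H}Y\,dV)$. For bounded temperate $W$, let $\mathcal B(W)$ be the closure of $\hol(\Ob)$ in $L^2(\Om,\widetilde W\,dV)$.

\begin{proposition}\label{pr:dual}
Let $W$ be temperate and satisfy \eqref{eq:key}. Then $T\mapsto\widehat T$ is an isomorphism from $\mathcal B(W)'$ onto $\F(M/W)$.
\end{proposition}

\begin{proof}
The map is injective because the exponentials span a dense subspace. For $z=z_j+v\in B_j$ and $\zeta=p_j+u\in\Om$, write
\begin{equation}\label{eq:phase}
e^{\la z,\zeta\ra}=e^{\la z,p_j\ra}\,e^{\la z_j,u\ra}\,e^{v\cdot u}\,e^{i\im\la v,u\ra}.
\end{equation}
The first two factors have moduli comparable to $e^{H(z)}$ and $e^{-L_j(\zeta)}$, respectively.

\smallskip\noindent\emph{Boundedness.}
Write $T(f)=\int_\Om fg\,dV$ with $\|T\|^2=\int|g|^2/\widetilde W\,dV$. On the set $X_l=\{\zeta\in\Om:l\le L_j<l+1\}$ we have $u\in(l+1)E_j$. There $e^{v\cdot u}$ and its $v$-derivatives of order at most $n+1$ are $O(l^{n+1}e^{l/4})$. By Lemma~\ref{le:Pl},
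\[
M(z_j)^{1/2}\|\widehat Te^{-H}\|_{L^2(B_j)}\lesssim\sum_{l\ge1}l^{2n+1}e^{-3l/4}\|g\|_{L^2(X_l)}\lesssim\Big(\int_\Om|g|^2e^{-L_j}\,dV\Big)^{1/2}.
\]
Square, divide by $W(z_j)$, and sum over $j$. By \eqref{eq:key} and \eqref{eq:sum}, $\sum_je^{-L_j}/W(z_j)\lesssim1/\widetilde W$. Hence $\|\widehat T\|_{\F(M/W)}\lesssim\|T\|$.

\smallskip\noindent\emph{A family of contours.}
By Cholesky factorization, the John ellipsoid of $c_0E_j$ is $\Gamma_j\overline\B$ for a real lower triangular $2n\times2n$ matrix $\Gamma_j$ with positive diagonal. For $\theta\in\B$, put
\[
\gamma_\theta(z)=\sum_j\chi_j(z)(p_j+\Gamma_j\theta)=\gamma_0(z)+\Gamma(z)\theta .
\]
Fix $j$, and let $\Om_j=\{\gamma_\theta(z):z\in B_j,\ \theta\in\B\}$. Only boundedly many indices $i$ contribute on $B_j$, and they satisfy $\Delta(z_i,z_j)\le4$. By Lemma~\ref{le:norms}$(e)$, the points $p_i+\Gamma_i\theta$ lie in a set of the form
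\[
\{\zeta\in\Om:\ \delta(\zeta)\ge c/r(z_j),\ L_j(\zeta)\le C\}.
\]
This set is convex, so it contains $\Om_j$. Thus $\Om_j\subset p_j+CE_j$, and Lemma~\ref{le:norms}$(d)$ gives $\Delta(z_j,w)\lesssim1$ whenever $p_w\in\Om_j$. Consequently $\widetilde W\approx W(z_j)$ on $\Om_j$, and the sets $\Om_j$ have bounded overlap by \eqref{eq:sum}.

The matrices $\Gamma_j^{-1}\Gamma_i$ and their inverses are bounded and lower triangular with positive diagonal. Their diagonal entries are therefore $\approx1$. So the convex combination $\Gamma_j^{-1}\Gamma(z)$ has a bounded inverse for $z\in B_j$. Moreover, $\Gamma_j^{-1}\Gamma$ and $\Gamma_j^{-1}(\gamma_0-p_j)$ have bounded derivatives of every order on $B_j$, measured in $\|\cdot\|_j$. By Lemma~\ref{le:norms}$(a)$, each $\gamma_\theta$ satisfies the hypotheses of Lemma~\ref{le:BA}, uniformly in $\theta$.

In normal coordinates at $z_j$, the $(k,l)$ entry of $\partial\gamma_\theta/\partial\bar z$ is $O(\lambda_k\lambda_l)$ on $B_j$. The same holds for its derivatives in $\theta$ and in $z$. In the original coordinates, this says that $J(\theta,z)=\det(\partial\gamma_\theta/\partial\bar z)$ and its derivatives are $O(1/|P_j^*|)$.

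\smallskip\noindent\emph{Surjectivity.}
Let $F\in\F(M/W)$. The mean value inequality on unit balls and \eqref{eq:key} give $|F|\lesssim e^Hr^{-2n-1}$. Fix $\varphi\in\mathcal C_c^\infty(\B)$ with integral $1$. For $f\in\hol(\Ob)$, define the absolutely convergent integral
\[
T(f)=\pi^{-n}\int_\Cn\int_\B f(\gamma_\theta(z))\,F(z)\,e^{-\la z,\gamma_\theta(z)\ra}J(\theta,z)\varphi(\theta)\,dV(\theta)\,dV(z).
\]
By Lemma~\ref{le:BA}, $\widehat T=F$. The substitution $\zeta=\gamma_\theta(z)$ gives
\[
T(f)=\pi^{-n}\int_\Cn F(z)\int_\Om f(\zeta)e^{-\la z,\zeta\ra}\beta(\zeta,z)\,dV(\zeta)\,dV(z),
\]
where $\beta(\zeta,z)=\varphi(\theta)J(\theta,z)/\det\Gamma(z)$ with $\theta=\Gamma(z)^{-1}(\zeta-\gamma_0(z))$. For $z\in B_j$, the function $\beta$ vanishes unless $\zeta\in\Om_j$. By the preceding step and \eqref{eq:M}, $\beta$ and its $z$-derivatives are $O(M(z_j))$ there. Now \eqref{eq:phase} and Lemma~\ref{le:Pl} give
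\[
|T(f)|\lesssim\sum_jM(z_j)^{1/2}\|f\|_{L^2(\Om_j)}\|Fe^{-H}\|_{L^2(B_j)}\lesssim\|f\|_{\mathcal B(W)}\|F\|_{\F(M/W)} .\qedhere
\]
\end{proof}

The operator $A$ lets us change the weight by a power of $r$.

\begin{lemma}\label{le:A}
If $Y$ is temperate, then $A:\F(r^2Y)\to\F(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
Boundedness follows from Cauchy's estimates on unit balls. For the inverse, let $F\in\F(Y)$ and $G=A^{-1}F$. Fix $\eta$ with $H(\eta)=1$, and put $y(t)=e^{-t}Y(t\eta)^{1/2}t^{n-1/2}$. Since $tG(t\eta)=\int_0^tF(\tau\eta)(\tau/t)^n\,d\tau$, Lemma~\ref{le:norms}$(b)$ gives, for some $k$,
\[
t|G(t\eta)|\,y(t)\lesssim\int_0^t|F(\tau\eta)|\,y(\tau)\,(1+t-\tau)^ke^{-(t-\tau)}\,d\tau .
\]
By Young's inequality and polar coordinates, $\int|G|^2H^2e^{-2H}Y\,dV\lesssim\|F\|^2_{\F(Y)}$. The maximum principle bounds $G$ on $\{H\le1\}$ by its $L^2$-norm on $\{2\le H\le3\}$. So $H^2$ may be replaced by $r^2$.
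\end{proof}

\section{Comparison with weighted volume norms}\label{s:comp}

\subsection{The Hardy norm}
Define the temperate function
\[
W_\mu(z)=\begin{cases}r(z)^{-n}|P_z|^{-1},&\mu=\mu_\Om,\\ r(z),&\mu=\sigma_\Om,\end{cases}
\]
and the shells $\Sigma_t=\{\zeta\in\Om:t/4\le\delta(\zeta)\le2t\}$.

\begin{lemma}\label{le:shell}
For $f\in\hol(\Ob)$ and $0<t\le1$,
\[
\|f_t\|_\mu^2+t^2\|(Af)_t\|_\mu^2\lesssim\int_{\Sigma_t}|f|^2\,\widetilde W_\mu\,dV\lesssim\|f_{t/8}\|_\mu^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu=\sigma_\Om$. The first inequality follows from Cauchy's estimates on balls of radius $ct$ and Fubini's theorem. The second follows from polar coordinates and Lemma~\ref{le:mu}$(a)$.

Now let $\mu=\mu_\Om$. For $p=p_z$, write $P(p)=P_z$, and let $|\cdot|_p$ be the norm with this unit ball.

\smallskip\noindent\emph{The first inequality.}
Let $b\in b\Om$ and $q=e^{-t}b$, so that $t/2\le\delta(q)\le t$. Fix $0<\eps\le c_0$. By Lemma~\ref{le:norms}, $q+\eps P(q)\subset\Sigma_t$ and $P(q)\supset ct\B$. The mean value inequality and Cauchy's estimates give
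\[
|f(q)|^2+t^2|Af(q)|^2\lesssim t^{-n}\int_{q+\eps P(q)}|f|^2\,\widetilde W_\mu\,dV .
\]
By Fubini's theorem, it suffices to show for each $\zeta$ that $\{b:\zeta\in q+\eps P(q)\}$ has $\mu$-measure $O(t^n)$. Let $b_0$ belong to this set, and let $q_0=e^{-t}b_0$. For every other $b$ in the set, $P(q)\approx P(q_0)$ by Lemma~\ref{le:norms}$(e)$, with constants independent of $\eps$. So the set lies in $b_0+\frac{c_0}2P(q_0)$ if $\eps$ is small. For $u\in c_0P(q_0)$,
\[
m(b_0+u)\le m(q_0+u)+m(b_0-q_0)\le1+t .
\]
The required bound is now \eqref{eq:CLN}, applied to $\max\{m,1\}-1$.

\smallskip\noindent\emph{The second inequality.}
Let $p=p_z\in\Sigma_t$. We first construct a peak function at $p$. Let $v_0=0$, and let $v_1,\dots,v_{2n}$ be the semi-axes of the John ellipsoid of $\frac12U_z$. Then $|u|_p=\max_{v\in U_z}|\la v,u\ra|\approx\max_l|\la v_l,u\ra|$. The functions
\[
\psi_l(\zeta)=L_z(p)-\la z+v_l,\zeta-p\ra
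\]
satisfy $\re\psi_l\ge\frac12L_z\ge\frac12$ on $\Ob$, and $\psi_0-\psi_l=\la v_l,\zeta-p\ra$. Hence $\phi=\prod_{l=0}^{2n}(L_z(p)/\psi_l)$ belongs to $\hol(\Ob)$ and satisfies
\[
\phi(p)=1,\qquad|\phi(\zeta)|\lesssim(1+|\zeta-p|_p)^{-1}\quad\text{on }\Ob .
\]
Apply Lemma~\ref{le:mu}$(b)$ to $(f^2\phi^{10n+3})_{t/8}$ at the point $e^{t/8}p$, where $\delta\gtrsim t$. Writing now $q=e^{-t/8}b$, we get
\[
|f(p)|^2\,\widetilde W_\mu(p)\lesssim\int_{b\Om}\frac{|f(q)|^2\,d\mu(b)}{|P(p)|\,(1+|q-p|_p)^{10n+3}} .
\]
If $q=p_w$, then $r(w)\approx r(z)$ and $L_z(q)\le2+|q-p|_p$. So $\Delta(z,w)\lesssim(1+|q-p|_p)^2$ by Lemma~\ref{le:norms}$(d)$. It follows that
\[
1+|q-p|_q\lesssim(1+|q-p|_p)^3,\qquad|P(q)|\lesssim(1+|q-p|_p)^{4n}|P(p)| .
\]
The kernel above is therefore $\lesssim|P(q)|^{-1}(1+|q-p|_q)^{-2n-1}$. Its integral with respect to $dV(p)$ is bounded, which completes the proof.
\end{proof}

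\begin{proposition}\label{pr:LP}
For every large integer $s$, the operator $A^s$ extends to an isomorphism from $\Ha(\Om,\mu)$ onto $\mathcal B(r^{-2s}W_\mu)$.
\end{proposition}

\begin{proof}
We use McIntosh's quadratic estimate for accretive operators \cite{McI}; see also \cite[Chapter 7]{Ha}. It states that if $-A$ generates an exponentially decaying contraction semigroup $S_t$ on a Hilbert space and $\|AS_t\|\lesssim1/t$, then for each integer $s\geq1$,
\[
\|f\|^2\approx\int_0^\infty\|A^sS_tf\|^2\,t^{2s-1}\,dt .
\]
Give $\Ha(\Om,\mu)$ the equivalent norm $\|\cdot\|_{\mu'}$ of Lemma~\ref{le:mu}. Then $S_tf=e^{-(n+1)t}f_t$ extends to a strongly continuous semigroup with $\|S_t\|\le e^{-t}$. Its generator agrees with $-A$ on $\hol(\Ob)$. Lemma~\ref{le:shell} gives $\|AS_t\|\lesssim1/t$ for $t\le1$, and exponential decay gives it for $t\geq1$.

So the estimate applies, and by exponential decay we may restrict its integral to $(0,1)$. For $f\in\hol(\Ob)$ and $g=A^sf$, Lemma~\ref{le:shell} now gives
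\[
\|f\|_\mu^2\approx\int_0^1\|g_t\|_\mu^2\,t^{2s-1}dt\approx\int_0^1\int_{\Sigma_t}|g|^2\,\widetilde W_\mu\,dV\,t^{2s-1}dt\approx\int_\Om|g|^2\delta^{2s}\,\widetilde W_\mu\,dV .
\]
Since $A^s$ is a bijection of the dense subspace $\hol(\Ob)$, the result follows.
\end{proof}

\subsection{The measure $(dd^cH)^n$}
This measure need not have a density, so we work with its mass on small balls.

\begin{lemma}\label{le:mass}
There is a $k>0$ such that $(dd^cH)^n(z+\eps P_z^*)\gtrsim\eps^k$ whenever $H(z)\ge1$ and $0<\eps\le1$.
\end{lemma}

\begin{proof}
Put $h(v)=H(z+v)-(z+v)\cdot a_z=L_{z+v}(a_z)-1$. This function is convex and nonnegative, and $h(0)=0$. By Lemma~\ref{le:norms}$(c)$ and convexity, $h(v)\le4\|v\|_z$ on $\frac14U_z$.

We first bound $h$ from below. If $v\cdot a_z=0$, then $D_{H^2/2}(z,z+v)=\frac12h(v)^2+H(z)h(v)$. For such $v$, Lemma~\ref{le:QS} therefore gives $h(-v)\approx h(v)$ and $h(tv)\le t^{1+Q}h(v)$ for $t\ge1$. If also $\|v\|_z=1$, there are a sign and a point $\zeta\in\Ob$ with $\pm v\cdot\zeta=L_z(\zeta)$, and then $h(\pm v)\ge1$. Thus $h(v)\gtrsim\|v\|_z^{1+Q}$ when $v\in U_z$ and $v\cdot a_z=0$.

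For general $v$, put $\tau(v)=v\cdot a_z/H(z)$, $v'=v-\tau(v)z$ and $N(v)=\|v'\|_z$. Taking $\zeta=a_z$ in the definition of $\|v\|_z$ gives $|\tau(v)|\le2\|v\|_z$, so $N(v)\le3\|v\|_z$. By homogeneity, $h(v)=(1+\tau)h(v'/(1+\tau))$ when $\tau>-1$. Hence
\[
h(v)\gtrsim N(v)^{1+Q},\qquad v\in\tfrac15U_z .
\]
Next, $iv'-(iv)'=(\tau(iv)-i\tau(v))z$. Taking Euclidean norms and using Lemma~\ref{le:norms}$(a)$, we find $|\tau(v)|+|\tau(iv)|\lesssim N(v)+N(iv)$. Therefore $N(v)+N(iv)\approx\|v\|_z+\|iv\|_z$, and the right side is comparable to the norm with unit ball $P_z^*$.

Choose complex linear coordinates in which $P_z^*\approx\B$, and a real quadratic form $q\approx N^2$. Then $q(v)+q(iv)\ge4c_1|v|^2$ for a uniform $c_1>0$, so $dd^cq\ge2c_1dd^c|v|^2$. For small $\eps$, consider
\[
\psi(v)=c_2\,\eps^{Q-1}\big(q(v)-c_1|v|^2+\tfrac12c_1\eps^2\big),\qquad|v|\le\eps .
\]
On $|v|=\eps$, either $\psi\le0$, or $q>\frac12c_1\eps^2$ and $h\gtrsim\eps^{Q-1}q$. So $\psi\le h$ there if $c_2$ is a small constant. On the other hand, $\psi\gtrsim\eps^{1+Q}$ for $|v|\le\eps/2$, while $h\lesssim|v|$. Thus $\{h<\psi\}$ contains a ball of radius $\gtrsim\eps^{1+Q}$. By the comparison principle,
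\[
\int_{\eps\B}(dd^ch)^n\ge\int_{\{h<\psi\}}(dd^c\psi)^n\gtrsim\eps^{n(Q-1)+2n(1+Q)} .
\]
This proves the lemma for small $\eps$, and hence for all $\eps\le1$.
\end{proof}

\begin{proposition}\label{pr:MA}
If $Y$ is temperate, then for all entire $F$,
\[
\int_\Cn|F|^2e^{-2H}Y\,(dd^cH)^n\approx\int_\Cn|F(z)|^2e^{-2H(z)}\frac{Y(z)}{|P_z^*|}\,dV(z).
\]
\end{proposition}

\begin{proof}
Put $\nu=(dd^cH)^n$. Fix $z$ and let $G(w)=F(w)e^{-\la w,p_z\ra}$. By Lemma~\ref{le:norms}, on $B=z+\frac14P_z^*$ we have
\[
|G|\approx|F|e^{-H},\qquad Y\approx Y(z),\qquad\tfrac16P_z^*\subset P_w^*\subset6P_z^* .
\]
For the upper bound, estimate $|G(z)|^2$ by its mean over $z+\frac1{48}P_z^*$ and apply Fubini's theorem. This suffices because $\nu(w+\frac18P_w^*)\lesssim1$, by \eqref{eq:CLN} and Lemma~\ref{le:norms}$(c)$.

For the lower bound we use a classical maximization argument. Let $H(z)\ge3$, so that $H\ge1$ on $B$. Let $\ell(w)$ be the distance from $w\in B$ to the boundary of $B$, in the norm with unit ball $P_z^*$. Let $w_0$ maximize $\ell^k|G|^2$ on $B$, with $k$ as in Lemma~\ref{le:mass}. Then $|G|^2\le2^k|G(w_0)|^2$ on $w_0+\frac12\ell(w_0)P_z^*$. By the Schwarz lemma, $|G|\ge\frac12|G(w_0)|$ on $w_0+c\,\ell(w_0)P_z^*$. Lemma~\ref{le:mass} gives
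\[
\int_B|G|^2\,d\nu\gtrsim\ell(w_0)^k|G(w_0)|^2\gtrsim|G(z)|^2 .
\]
Multiply by $Y(z)/|P_z^*|$, integrate over $\{H\ge3\}$, and apply Fubini's theorem. The region $\{H<3\}$ is handled by the maximum principle.
\end{proof}

\section{Proofs of Theorem~\ref{th:main} and Corollary~\ref{co:ex}}\label{s:main}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:main}
Fix an integer $s$ so large that $W=r^{-2s}W_\mu$ satisfies \eqref{eq:key}. The functions $\La f$ are exactly the transforms $\widehat T$ of the functionals $T\in\Ha(\Om,\mu)'$, with $\|T\|=\|f\|_\mu$. By Proposition~\ref{pr:LP}, the relation $T=T_1\circ A^s$ identifies $\Ha(\Om,\mu)'$ with $\mathcal B(W)'$.

The operator $A$ acts on $e^{\la z,\zeta\ra}$ in the same way in either variable, so $\widehat T=A^s\widehat T_1$. By Proposition~\ref{pr:dual} and $s$ applications of Lemma~\ref{le:A}, $\La$ is an isomorphism from $\Ha(\Om,\mu)$ onto $\F(M/W_\mu)$.

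To identify this space, we show that
\begin{equation}\label{eq:K}
\|e^{\la z,\cdot\ra}\|_\mu^2\approx e^{2H(z)}\,W_\mu(z)\,|E_z| .
\end{equation}
We have $A^se^{\la z,\zeta\ra}=\pi_s(\la z,\zeta\ra)e^{\la z,\zeta\ra}$ for a monic polynomial $\pi_s$ of degree $s$. By Proposition~\ref{pr:LP},
\[
e^{-2H(z)}\|e^{\la z,\cdot\ra}\|_\mu^2\approx\int_\Om|\pi_s(\la z,\zeta\ra)|^2e^{-2L_z(\zeta)}\,\widetilde W(\zeta)\,dV(\zeta).
\]
Here $|\pi_s|\lesssim r(z)^s$, and $\widetilde We^{-L_z}\lesssim W(z)$ by \eqref{eq:key}. Also $\int_\Om e^{-L_z}dV\lesssim|E_z|$ by Lemma~\ref{le:norms}$(a)$. This gives the upper bound in \eqref{eq:K}.

On $p_z+c_0E_z$ we have $L_z\lesssim1$ and $\widetilde W\approx W(z)$. For large $z$ we also have $|\pi_s|\gtrsim r(z)^s$ there, since $z\cdot\zeta=r(z)-L_z(\zeta)$. This gives the lower bound for large $z$. For bounded $z$, both sides of \eqref{eq:K} are $\approx1$.

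Now apply Proposition~\ref{pr:MA} with $Y(z)=(W_\mu(z)|E_z|)^{-1}$. By \eqref{eq:K} and \eqref{eq:M}, it says that $A^2(\Cn,\omega_\mu)=\F(M/W_\mu)$, with equivalent norms.\qed

\subsection{Proof of Corollary~\ref{co:ex}}\label{ss:ex}
We check quasisymmetry in each case.

$(i)$ The boundary contains no segment, so $\Om$ is strictly convex. By compactness, it suffices to treat $b=a+he$ with $|e|=1$ and $h>0$ small. Put $g(t)=m(a+te)$. Since $g(0)=g(h)$,
\[
d(a,b)=h^2\int_0^1(1-t)g''(ht)\,dt,\qquad d(b,a)=h^2\int_0^1t\,g''(ht)\,dt .
\]
By hypothesis and compactness, there is a $k\ge2$ with $\sum_{j=1}^k|g^{(j)}(0)|\gtrsim1$ for all $a$ and $e$. Here $g'(0)=O(h)$. So Taylor's formula and $g''\ge0$ give $g''(ht)=|P(t)|+O(h^{k-1})$, where $P$ is a polynomial of degree at most $k-2$ with $\max_{[0,1]}|P|\gtrsim h^{k-2}$. All norms on such polynomials are equivalent, so both integrals are comparable to $\max_{[0,1]}|P|$.

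A compact real-analytic boundary has finite real line type, because a line with infinite order of contact would lie in it.

$(ii)$ Let $\rho=\sum c_j|\zeta_j|^{p_j}$. The real Hessian of $|\zeta_j|^{p_j}$ is comparable to $|\zeta_j|^{p_j-2}$ times the identity. Hence
\[
d(a,b)\approx D_\rho(a,b)\approx\sum_j|a_j-b_j|^2(|a_j|+|b_j|)^{p_j-2},
\]
which is symmetric.

$(iii)$ We use the Barrett--Lanzani parametrization \cite{BL}; see \cite[\S3.1]{Ch}. Write $s_1=s$ and $s_2=1-s$ for $s\in(0,1)$. Off the axes, the boundary points and their normals are
\begin{equation}\label{eq:BL}
a=\big(r_j(s)e^{i\theta_j}\big)_{j=1,2},\qquad\eta(a)=\Big(\frac{s_je^{-i\theta_j}}{r_j(s)}\Big)_{j=1,2},\qquad d\log r_j=\frac{d\log s_j}{\check p(s)},
\end{equation}
where $\check p-1\approx\kappa_\Om$. By hypothesis, $1/\check p\in[\eps,1-\eps]$ for some $\eps>0$. So $s_j/r_j\to0$ as $s_j\to0$. Thus $\eta$ extends continuously to the axes, and $b\Om$ is $\mathcal C^1$.

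Let $a$ and $b$ have parameters $t$ and $s$, and let $\theta_j$ now denote the differences of their arguments. Put $y_j=t_jr_j(s)/r_j(t)$ and $\Phi(s)=1-y_1-y_2$. Then
\[
d(a,b)=\Phi(s)+\sum_jy_j(1-\cos\theta_j),\qquad\Phi(t)=0,\qquad\Phi'(s)=\frac1{\check p(s)}\Big(\frac{y_2}{s_2}-\frac{y_1}{s_1}\Big).
\]
By \eqref{eq:BL}, $y_j/s_j=(t_j/s_j)^{\beta_j}$ with $\beta_j\in[\eps,1-\eps]$. The number $1$ lies between these two quotients. So $\Phi'$ has the sign of $s-t$, and $|\Phi'|\approx\sum_j|1-(t_j/s_j)^{\beta_j}|$.

Each term is monotone in $\beta_j$. Integrating with the exponents $\eps$ and $1-\eps$, we obtain $\Phi\approx\sum_j(s_j-t_j)^2/(s_j+t_j)$. Since $y_j$ lies between $s_j$ and $t_j$, we also have $y_j\le s_j+t_j\lesssim y_j+\Phi$. Therefore
\[
d(a,b)\approx\sum_{j=1}^2\Big(\frac{(s_j-t_j)^2}{s_j+t_j}+(s_j+t_j)(1-\cos\theta_j)\Big).
\]
This expression is symmetric. By continuity, it gives \eqref{eq:QS} and strict convexity on all of $b\Om$.\qed

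\section{Proofs of the negative results}\label{s:neg}

\subsection{Proof of Theorem~\ref{th:neg}}
The obstruction is that $e^{|y|}$ is not comparable to the Laplace transform of a positive measure on $\R^2$. There is no such obstruction on $\R$, where $e^{|y|}\approx\cosh y$.

\begin{lemma}\label{le:cone}
For each $C\ge1$ there is an $\ell\ge1$ such that no positive measure $\lambda$ on $\R^2$ satisfies
\[
C^{-1}e^{|y|}\le\int e^{y_1\theta_1+y_2\theta_2}\,d\lambda(\theta)\le Ce^{|y|},\qquad|y|\le2\ell .
\]
\end{lemma}

\begin{proof}
Let $I(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos\phi}d\phi$, so that $I(x)\approx e^x(1+x)^{-1/2}$ for $x\geq0$. If $\lambda$ exists, averaging over circles shows that $\int I(t|\theta|)\,d\lambda$ lies between $C^{-1}e^t$ and $Ce^t$ for $0\le t\le2\ell$. Treating $|\theta|\le\frac12$ and $|\theta|>\frac12$ separately, we get
\[
I(\ell|\theta|)\le e^{\ell/2}+C'\ell^{-1/4}I(2\ell|\theta|)^{1/2}
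\]
with an absolute constant $C'$. Integration and the Cauchy--Schwarz inequality give $C^{-1}e^\ell\le Ce^{\ell/2}+CC'\ell^{-1/4}e^\ell$. This fails for large $\ell$.
\end{proof}

We construct a smooth boundary which looks like a circular cone at a sequence of scales.

\smallskip\noindent\emph{The domain.}
Fix a smooth $\chi\ge0$, supported in $[1,2]$, with integral $1$. Put
\[
h_0(t)=\sup_{0<\tau\le t}\frac{g(16\tau)}{\tau^2},\qquad h(t)=\int h_0(t\tau)\chi(\tau)\,d\tau .
\]
Then $h\ge h_0$ is positive, nondecreasing and smooth on $(0,\infty)$. All its derivatives tend to $0$ at $0$, because $|h^{(l)}(t)|\lesssim t^{-l}h_0(2t)$.

For $j\ge2$, choose $t_j\in(0,\frac12)$ and put $c_j=t_j^j$ and $R_j=jt_j$. Since $h$ is flat, we can let $t_j$ decrease so quickly that
\[
R_{j+1}<t_j,\qquad\int_0^{R_j}h\le\frac{c_j}j,\qquad\sum_{i>j}c_i\le\frac{c_j}j .
\]
Define $u$ by $u(0)=u'(0)=0$ and
\[
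u''(t)=h(t)+\sum_j\frac{c_j}{t_j}\,\chi\Big(\frac t{t_j}\Big).
\]
The $l$-th derivative of the $j$-th summand is $O(t_j^{j-1-l})$. So $u$ is smooth on $[0,\infty)$ and vanishes to infinite order at $0$. Moreover, $0\le u'\le(1+2/j)c_j$ on $[0,R_j]$, and $u'\ge c_j$ on $[2R_j/j,R_j]$. Hence
\begin{equation}\label{eq:cone}
\frac{u(R_jt)}{c_jR_j}\to t\quad\text{uniformly for }0\le t\le1 .
\end{equation}
Multiplying $u$ and the $c_j$ by a small constant, we may assume that $u(1)<1$. Let $e_1=(1,0,\dots,0)$ and
\[
\Om=\{\rho>0\},\qquad\rho(\zeta)=1-|\re\zeta|^2-u(|\zeta-e_1|).
\]
The function $-\rho$ is smooth, convex, proper and strictly plurisubharmonic, and $\rho(0)>0$. So $\Om$ is a smoothly bounded, convex, strongly pseudoconvex domain containing $0$, and $e_1\in b\Om$.

At distance $t$ from $e_1$, the real Hessian of $-\rho$ is at least $\min\{u''(t),u'(t)/t\}\gtrsim h(t/2)$. Thus $b\Om$ is strongly convex away from $e_1$. For $a,b\in b\Om$, the point $a+t(b-a)$ is at distance at least $|a-b|/8$ from $e_1$ for a set of $t\in[0,\frac12]$ of measure at least $\frac14$. Taylor's formula gives
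\[
\dist(b,\Pi_a)\approx D_{-\rho}(a,b)\gtrsim|a-b|^2\,h(|a-b|/16)\ge g(|a-b|),
\]
which is \eqref{eq:g}.

\smallskip\noindent\emph{Proof of $(i)$.}
Here $\mu_\Om\approx\sigma_\Om$. So, for either choice of $\mu$, a measure $\nu$ as in $(i)$ would satisfy
\begin{equation}\label{eq:frame}
C_1^{-1}\|T\|^2\le\int|\widehat T|^2\,d\nu\le C_1\|T\|^2,\qquad T\in\Ha(\Om,\sigma_\Om)'.
\end{equation}
Let $\ell$ be given by Lemma~\ref{le:cone} for $C=3C_1$. Fix an integer $k\geq0$ with $N=n+2k\ge4\ell^2$. For $p\in\Om$, consider $T_p(f)=(\partial^kf/\partial\zeta_1^k)(p)$. Then
\[
\widehat T_p(z)=z_1^ke^{\la z,p\ra},\qquad\|T_p\|^2=\partial_{p_1}^k\partial_{\bar p_1}^kS(p,p),
\]
where $S$ is the Szeg\H o kernel. By Boutet de Monvel--Sj\"ostrand \cite{BS}, $S(p,p)=\alpha\rho^{-n}+\beta\log\rho$ with $\alpha,\beta\in\mathcal C^\infty(\Ob)$ and $\alpha>0$ on $b\Om$. Since $\partial\rho/\partial\zeta_1=-1$ at $e_1$, there is a constant $K>0$, depending on $k$, such that
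\begin{equation}\label{eq:Sz}
\|T_p\|^2=(K+o(1))\,\rho(p)^{-N}\qquad\text{as }p\to e_1 .
\end{equation}

For $y\in\R^2\times\{0\}\subset\R^n$ with $|y|\le2\ell$, put
\[
\eps_j=\frac{Nc_jR_j}{8\ell},\qquad p_j(y)=(1-\eps_j)e_1+i\,\frac{R_j}{4\ell}\,y .
\]
As $\eps_j/R_j\to0$, \eqref{eq:cone} gives, uniformly in $y$,
\[
\rho(p_j(y))=2\eps_j\big(1-|y|/N+o(1)\big).
\]
In particular, $p_j(y)\in\Om$ for large $j$. The choice of $N$ ensures that $e^{|y|}\le(1-|y|/N)^{-N}\le e^{|y|+1}$. So for large $j$, \eqref{eq:frame} and \eqref{eq:Sz} yield
\[
\frac{e^{|y|}}{3C_1}\le\frac{(2\eps_j)^N}K\int|z_1|^{2k}e^{2z\cdot p_j(y)}\,d\nu(z)\le3C_1e^{|y|},\qquad|y|\le2\ell .
\]
Since $p_j(y)$ is affine in $y$, the middle term is the Laplace transform of a positive measure on $\R^2$. This contradicts Lemma~\ref{le:cone}.

\smallskip\noindent\emph{Proof of $(ii)$.}
As $b\Om$ is smooth, a small ball is a Minkowski summand of $\Ob$ \cite[\S3.2]{Sc}. In other words, $H-\eps|z|$ is convex for some $\eps>0$. Hence $(dd^cH)^n\gtrsim|z|^{-n}dV$, and $A^2(\Cn,\omega_\mu)$ is a Hilbert space with continuous point evaluations. If it were the range of the injective map $\La$, the closed graph and open mapping theorems would make $\La$ an isomorphism. This contradicts $(i)$.\qed

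\subsection{Proof of Corollary~\ref{co:sharp}}
If $g$ is flat, apply Theorem~\ref{th:neg}. Conversely, suppose that $\Om$ satisfies \eqref{eq:g} and that a real line has infinite order of contact with $b\Om$ at $a$. Projecting the line to $b\Om$ gives a curve through $a$ on which $\dist(b,\Pi_a)=O(|a-b|^k)$ for every $k$. Then $g$ is flat. So if $g$ is not flat, Corollary~\ref{co:ex}$(i)$ applies.\qed

\subsection{Proof of Proposition~\ref{pr:kappa}}
In the parametrization \eqref{eq:BL}, $\mu_\Om$ is a constant multiple of $ds\,d\theta_1d\theta_2$ \cite[\S3.2]{Ch}. We may assume that $\check p(s)\to1$ as $s\to0$. Put $I_{k,N}=\int_0^1r_1^{2k}r_2^{2N}\,ds$. By \eqref{eq:BL}, as $N\to\infty$,
\[
\frac{r_1(x/2N)}{r_1(1/2N)}\to x,\qquad\Big(\frac{r_2(x/2N)}{r_2(0)}\Big)^{2N}\to e^{-x}.
\]
For $0<x<2N$, these quantities are bounded by $\max\{1,x\}$ and $e^{-cx}$, respectively. By dominated convergence,
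\[
2N\,r_1(1/2N)^{-2k}\,r_2(0)^{-2N}\,I_{k,N}\to(2k)! .
\]
Suppose that $\|\La f\|_\nu\approx\|f\|_{\mu_\Om}$. Taking $f$ to be a monomial, we find $\|z_1^kz_2^N\|_\nu^2\approx(k!N!)^2/I_{k,N}$. The Cauchy--Schwarz inequality gives
\[
\|z_1^kz_2^N\|_\nu^4\le\|z_2^N\|_\nu^2\,\|z_1^{2k}z_2^N\|_\nu^2 .
\]
Letting $N\to\infty$, we obtain $\binom{4k}{2k}\lesssim\binom{2k}k^2$ uniformly in $k$. By Stirling's formula, the ratio of the two sides grows like $\sqrt k$, a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{BL} D.~E. Barrett and L.~Lanzani, \emph{The spectrum of the Leray transform for convex Reinhardt domains in $\C^2$}, J. Funct. Anal. 257 (2009), 2780--2819.
\bibitem{BT} E.~Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.
\bibitem{Ben} Y.~Benoist, \emph{Convexes hyperboliques et fonctions quasisym\'etriques}, Publ. Math. IH\'ES 97 (2003), 181--237.
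\bibitem{Be} B.~Berndtsson, \emph{An inequality for Fourier--Laplace transforms of entire functions, and the existence of exponential frames in Fock space}, J. Funct. Anal. 149 (1997), 83--101.
\bibitem{BA} B.~Berndtsson and M.~Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), 91--110.
\bibitem{BS} L.~Boutet de Monvel and J.~Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H o}, Ast\'erisque 34--35 (1976), 123--164.
\bibitem{BNW} J.~Bruna, A.~Nagel and S.~Wainger, \emph{Convex hypersurfaces and Fourier transforms}, Ann. of Math. 127 (1988), 333--365.
\bibitem{Ch} A.~Chatterjee, \emph{The Laplace and Leray transforms on some (weakly) convex domains in $\C^2$}, arXiv:2405.12753.
\bibitem{Ch2} A.~Chatterjee, \emph{Dual realizations of Bergman spaces on strongly convex domains}, arXiv:2506.02913.
\bibitem{De} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987), 519--564.
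\bibitem{FM} L.~Forzani and D.~Maldonado, \emph{Properties of the solutions to the Monge--Amp\`ere equation}, Nonlinear Anal. 57 (2004), 815--829.
\bibitem{Ha} M.~Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.
\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{LS} L.~Lanzani and E.~M. Stein, \emph{The Cauchy--Leray integral: counterexamples to the $L^p$-theory}, Indiana Univ. Math. J. 68 (2019), 1609--1621.
\bibitem{Li} N.~Lindholm, \emph{A Paley--Wiener theorem for convex sets in $\Cn$}, Bull. Sci. Math. 126 (2002), 289--314.
\bibitem{LY} V.~I. Lutsenko and R.~S. Yulmukhametov, \emph{A generalization of the Paley--Wiener theorem to functionals on Smirnov spaces}, Trudy Mat. Inst. Steklov. 200 (1991), 245--254.
\bibitem{McI} A.~McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.
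\bibitem{Mc} J.~D. McNeal, \emph{Estimates on the Bergman kernels of convex domains}, Adv. Math. 109 (1994), 108--139.
\bibitem{Sc} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{Wi} K.-O. Widman, \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. 21 (1967), 17--37.
\end{thebibliography}

\end{document}
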